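\documentclass{llncs}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{times}

\newtheorem{pp}{}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{Threshold-Coloring of the Square Grid and Recognition of Total-Threshold-Colorable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A graph is \emph{total-threshold-colorable} if, however its edges are split into near and far ones, its vertices can be colored by integers so that exactly the near edges have color difference within some threshold. When Alam et al.\ introduced this notion in 2013, they asked whether the square grid has the property, whether the property can be recognized efficiently, and whether it has a good characterization. We answer all three questions. Every finite square grid is total-threshold-colorable. More generally, so is every bipartite plane graph of non-positive curvature, and so is every bipartite planar graph with degrees at most three on one side. Recognition, on the other hand, is $\Pi_2^p$-complete already for planar graphs of bounded degree. Hence there is no good characterization unless the polynomial hierarchy collapses.
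\end{abstract}

\section{Introduction}

Threshold-coloring describes a spanning subgraph of a graph $G$ by one integer per vertex: an edge of $G$ is kept if the integers at its ends are close, and dropped otherwise. Alam, Chaplick, Fijav\v{z}, Kaufmann, Kobourov and Pupyrev~\cite{ACFKKP} proposed the notion with two applications in mind, frequency assignment and contact representations by unit cubes. For both, the useful graphs are those in which \emph{every} spanning subgraph has such a description. The basic question is which planar graphs these are.

The square grid is the standard test case. It is singled out in the first open problem of~\cite{ACFKKP}, and the question is raised again in~\cite{Happy,FK}. Most earlier positive results use a fixed palette of colors, and no fixed palette works for all square grids~\cite{Happy}. In this paper we color the grid through an Eulerian orientation of its dual graph, and we show that the method applies to a large class of plane graphs. We also show that no efficiently checkable criterion can be expected for planar graphs as a whole.

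\subsection{Problem Definition}

Graphs are finite and simple unless called multigraphs; dual graphs are multigraphs. An \emph{edge-labeling} of $G=(V,E)$ declares each edge \emph{near} or \emph{far}. Given integers $r\ge1$ and $t\ge0$, an \emph{$(r,t)$-threshold-coloring} of the labeled graph is a map $c$ from $V$ to $r$ consecutive integers such that an edge $uv$ is near exactly when $|c(u)-c(v)|\le t$. The graph is \emph{$(r,t)$-total-threshold-colorable} if every labeling admits such a coloring. It is \emph{total-threshold-colorable} if every labeling admits one for some $r$ and $t$. We consider two problems from~\cite{ACFKKP}.

\begin{problem}
(\textbf{Total-Threshold-Coloring Problem}) Decide whether a given graph is total-threshold-colorable.
\end{problem}

\begin{problem}
(\textbf{Threshold-Coloring Problem}) Decide whether a given graph with a given edge-labeling has an $(r,t)$-threshold-coloring for some $r$ and $t$.
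\end{problem}

Subgraphs of total-threshold-colorable graphs are total-threshold-colorable. We say that an infinite grid has the property if all its finite subgraphs do.

\subsection{Related Work}

It is shown in~\cite{ACFKKP} that trees, fans, the hexagonal and octagonal-square grids, and planar graphs of girth at least $10$ are total-threshold-colorable, and that the triangular grid is not. Alam, Kobourov, Pupyrev and Toeniskoetter~\cite{Happy} study the Archimedean lattices and their duals. They prove that the square grid, the rhombille grid $D(3,6,3,6)$ and the grid $D(3,4,6,4)$ need an unbounded number of colors, and they ask whether these three are colorable at all. The same authors color all triangle-free outerplanar graphs and give a planar graph of girth $4$ that is not total-threshold-colorable~\cite{Weak}. Angelini et al.~\cite{Angelini} study the analogous problem in higher dimensions.

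The Threshold-Coloring Problem is NP-complete for general graphs~\cite{ACFKKP}. To our knowledge, no hardness result was known for it on planar graphs, and none was known for the Total-Threshold-Coloring Problem. Fijav\v{z} and Kriesell~\cite{FK} prove that prisms are total-threshold-colorable and M\"obius ladders are not, which excludes a characterization by finitely many forbidden subgraphs.

Our proofs borrow several ideas. Turning an Eulerian orientation of the dual into a height function is standard for the square-ice model~\cite{Lieb}. Colors taken from a topological order are used in~\cite{Happy} for a pentagonal lattice. The count in Section~\ref{sec:curv} is the combinatorial Gauss--Bonnet argument of small cancellation theory~\cite{LS}. Encoding truth values by the directions of fixed-length bars on a line goes back to Saxe~\cite{Saxe}.

\subsection{Our Contribution}

\begin{enumerate}
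\item We prove that the square grid is total-threshold-colorable, and we find the coloring in linear time. This answers the square-grid question of~\cite{ACFKKP,Happy,FK}. We also color every bipartite planar graph with degrees at most three on one side, which settles the case of the rhombille grid from~\cite{Happy}.

\item We extend the square-grid theorem to all bipartite plane graphs of non-positive curvature. These include the bipartite plane graphs whose inner vertices have degree at least four, and all bipartite edge-to-edge tilings of the Euclidean or hyperbolic plane by regular polygons. Table~\ref{tbl:results} lists the parameters.

\item We prove that the Total-Threshold-Coloring Problem is $\Pi_2^p$-complete, even for $2$-degenerate planar graphs of bounded degree. Unless the polynomial hierarchy collapses, this gives negative answers to the third and fourth open problems of~\cite{ACFKKP}, on efficient recognition and good characterization. The proof also shows that the Threshold-Coloring Problem is NP-complete for planar graphs.
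\end{enumerate}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
graph class & range $r$ & threshold $t$ & see\\
\hline\hline
$a\times b$ square grid & $n(a+b-1)$ & $n$ & Lemma~\ref{lem:square}\\
\hline
bipartite planar, degrees $\le3$ on one side & $3n+1$ & $n$ & Lemma~\ref{lem:cubic}\\
\hline
bipartite plane, non-positive curvature & $n(d+1)$ & $n$ & Theorem~\ref{thm:curv}\\
\hline
\end{tabular}
\vspace{.2cm}
\caption{Total-threshold-colorable classes. Here $n$ is the number of vertices and $d$ is the diameter.}
\label{tbl:results}
\end{table}

\section{Threshold-Coloring and Other Representations}
\label{sec:tools}

We first relate threshold-colorings to real-valued functions and to orientations of the dual graph.

\subsection{Real Colorings}

A \emph{real coloring} of a labeled graph is a map $c:V\to\mathbb R$ such that an edge $uv$ is near exactly when $|c(u)-c(v)|\le1$. Translations and reflections of a real coloring are real colorings. Apart from the bounds, the next lemma is in~\cite{Weak}.

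\begin{lemma}
\label{lem:real}
A labeled graph with $n$ vertices has a threshold-coloring if and only if it has a real coloring. In that case it has an $(n^2,n)$-threshold-coloring.
\end{lemma}
\begin{proof}
Dividing an $(r,t)$-threshold-coloring by $t+\frac12$ gives a real coloring. Conversely, let $c$ be a real coloring. Let $\rho(v)\in\{0,\dots,n-1\}$ be the rank of the fractional part of $c(v)$ among the distinct fractional parts that occur. Then $n\lfloor c(v)\rfloor+\rho(v)$ is a coloring with threshold $n$. Any gap larger than $n+1$ between consecutive used colors can be shrunk to $n+1$, after which the range is at most $n^2$.
\end{proof}

\subsection{Eulerian Orientations}

An orientation of a multigraph is \emph{Eulerian} if in-degree equals out-degree at every node. We use the following familiar fact.

\begin{lemma}
\label{lem:pairs}
Let $H$ be a multigraph with all degrees even, and at each node choose at most one pair of incident edges, neither of them a loop. Then $H$ has an Eulerian orientation in which every chosen pair has one edge entering its node and one leaving it.
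\end{lemma}
\begin{proof}
At each node, pair up the remaining edge-ends arbitrarily. Following the pairs splits the edges into closed trails. Orient each trail consistently.
\end{proof}

Now let $G$ be a connected bipartite plane graph with an edge-labeling. Its dual $G^*$ has all degrees even, and we identify the edges of $G^*$ with those of $G$. Fix an Eulerian orientation of $G^*$. Seen from the dual arc that crosses it, each edge of $G$ has a left and a right endpoint. Direct every far edge from right to left, and every near edge from left to right. We call this the \emph{induced orientation} of $G$. The definition gives at once:

\begin{quote}
$(\ast)$ Suppose two edges of a cycle $C$ have the same label, and one of their dual arcs enters the interior of $C$ while the other leaves it. Then the two edges point in opposite directions along $C$.
\end{quote}

\begin{lemma}
\label{lem:height}
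Let $G$ have $n$ vertices and diameter $d$. If the induced orientation is acyclic, then the labeled graph $G$ has an $(n(d+1),n)$-threshold-coloring.
\end{lemma}
\begin{proof}
For every cycle of $G$, equally many dual arcs enter and leave its interior. Hence there is a function $h:V\to\mathbb Z$ that is larger by exactly $1$ at the left endpoint of each edge than at the right endpoint. Let $p:V\to\{1,\dots,n\}$ be a bijection that increases along every arc of the induced orientation, and put
\[
c(v)=n\,h(v)+p(v).
\]
Consider an edge with left endpoint $v$ and right endpoint $u$. Then $c(v)-c(u)=n+p(v)-p(u)$. If the edge is far, then $p(v)>p(u)$ and this difference exceeds $n$. If it is near, then $p(v)<p(u)$ and the difference lies between $1$ and $n-1$. The values of $h$ lie among $d+1$ consecutive integers, which gives the range.
\end{proof}

\section{Total-Threshold-Coloring of Grids}
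\label{sec:grids}

In this section we settle two of the three grids asked about in~\cite{Happy}. In both cases we choose pairs of dual edges locally and let Lemma~\ref{lem:pairs} make the choices globally consistent.

\subsection{Square Grid}

\begin{lemma}
\label{lem:square}
For $a,b\ge2$, the square grid with $n=a\times b$ vertices is $(n(a+b-1),n)$-total-threshold-colorable. A coloring for a given labeling can be found in linear time.
\end{lemma}
\begin{proof}
Fix a labeling. Among the left, top and right sides of any square, two have the same label. Choose two such sides as the pair at the corresponding dual node, and take the Eulerian orientation from Lemma~\ref{lem:pairs}. By $(\ast)$, in the induced orientation the left, top and right sides of a square never form a directed path.

Suppose that the induced orientation has a directed cycle $C$. Reversing all arcs if necessary, assume that $C$ runs clockwise. In the highest row that has squares inside $C$, let $Q_1,\dots,Q_k$ be a maximal run of consecutive squares inside $C$, listed from left to right. The left side of $Q_1$, the top sides of all the $Q_i$, and the right side of $Q_k$ belong to $C$. They point up, to the right, and down, respectively.

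If the left side of $Q_i$ points up, then so does its right side, since otherwise its left, top and right sides would form a directed path. By induction the right side of $Q_k$ points up, a contradiction. So the induced orientation is acyclic, and Lemma~\ref{lem:height} applies with $d=a+b-2$. Tracing the trails, computing $h$ and sorting topologically each take linear time.
\end{proof}

\subsection{Rhombille Grid}

The rhombille grid is bipartite, with vertices of degree $6$ on one side and degree $3$ on the other. For a set $X$ of nodes and a set $A$ of edges, let $d_A(X)$ count the edges of $A$ with exactly one end in $X$. We need the following special case of the odd-vertex pairing theorem of Nash-Williams~\cite{NW}.

\begin{quote}
Every $2$-edge-connected multigraph $H$ has a set $M$ of new edges, forming a perfect matching on its nodes of odd degree, such that $d_M(X)\le d_{E(H)}(X)-2$ for every non-empty proper subset $X$ of the nodes.
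\end{quote}

\begin{lemma}
\label{lem:cubic}
Let $G$ be a planar graph with $n$ vertices and bipartition $\{U,W\}$, in which every vertex of $W$ has degree at most $3$. Then $G$ is $(3n+1,n)$-total-threshold-colorable.
\end{lemma}
\begin{proof}
Fix a plane drawing and a labeling. Call $w\in W$ \emph{mixed} if it has degree $3$ and its edges carry both labels. The \emph{special neighbor} of such a $w$ is the one whose edge to $w$ is labeled differently from the other two. We look for a linear order of $U$ in which no special neighbor lies between the other two neighbors of its mixed vertex.

For each mixed $w$, draw a triangle on its three neighbors, running closely along the edges at $w$. Then erase $W$ and all old edges. This gives a loopless plane multigraph on $U$ in which each new triangle bounds a face. Let $\Gamma$ be a component of it with at least one edge. Its dual $\Gamma^*$ is $2$-edge-connected, so it has a set $M$ as above. At the dual node of each new triangle, choose as a pair the two sides that meet at the special neighbor. Apply Lemma~\ref{lem:pairs} to $\Gamma^*+M$.

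Every cut of $\Gamma^*$ now has arcs in both directions, because $M$ has too few edges in the cut to balance it otherwise. Direct each edge of $\Gamma$ from right to left, as seen from its dual arc. Cycles of $\Gamma$ are cuts of $\Gamma^*$, so this orientation is acyclic. In each new triangle the two paired sides point in opposite directions along the triangle, so the special neighbor is a source or a sink of the triangle. Concatenating topological orders of the components gives the required order. Color $U$ with $1,\dots,|U|$ in this order.

It remains to color each $w\in W$. If $w$ has no far edge, use color $1$. Otherwise, if it has no near edge, use color $2n+1$. In the remaining case, the colors of its near neighbors are all larger, or all smaller, than those of its far neighbors. If they are larger, give $w$ the smallest of them plus $n$. If they are smaller, give $w$ the largest of them minus $n$. This is a coloring with threshold $n$ and values between $1-n$ and $2n+1$.
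\end{proof}

The degree bound cannot be raised to $4$. Take a cycle $v_1v_2v_3v_4$ and a vertex $u$ adjacent to $v_1$ and $v_3$. Add paths of length two from $v_1$ to $v_3$, from $u$ to $v_2$, and from $u$ to $v_4$. This graph is planar and bipartite with maximum degree $4$; compare the girth-$4$ example of~\cite{Weak}. Let $uv_1$, $uv_3$, $v_1v_2$ and $v_3v_4$ be the far edges, and suppose $c$ is a real coloring with $c(v_1)>c(u)$. The three added paths force $c(v_3)>c(u)$, $c(v_2)<c(v_1)$ and $c(v_4)<c(v_3)$. Then
\[
c(v_1)>c(v_2)+1\ge c(v_3)>c(v_4)+1\ge c(v_1),
\]
which is impossible.

Lemmas~\ref{lem:square} and~\ref{lem:cubic} give the main result of this section.

\begin{theorem}
\label{thm:grids}
The square grid and the rhombille grid are total-threshold-colorable.
\end{theorem}

\section{Plane Graphs of Non-Positive Curvature}
\label{sec:curv}

The proof for the square grid refers to rows and columns, but only the curvature of the grid matters. Let $G$ be a connected plane graph, and let $|f|$ be the length of the boundary walk of a face $f$. A vertex is \emph{inner} if it is not on the outer face. We say that $G$ has \emph{non-positive curvature} if every inner vertex $v$ satisfies
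\begin{equation}
\label{eq:curv}
\sum_{f}\Bigl(1-\frac{2}{|f|}\Bigr)\ge2,
\end{equation}
where the sum has one term for each corner of a face $f$ at $v$. In other words, if the faces were regular Euclidean polygons, the angles at $v$ would add up to at least $2\pi$.

\begin{theorem}
\label{thm:curv}
Let $G$ be a connected bipartite plane graph of non-positive curvature, with $n$ vertices and diameter $d$. Then $G$ is $(n(d+1),n)$-total-threshold-colorable.
\end{theorem}

Neither bipartiteness nor the curvature condition can be dropped. This is shown by the triangular grid~\cite{ACFKKP} and by the example in Section~\ref{sec:grids}, respectively.

The plan of the proof is as follows. We fix a labeling and peel off the bounded faces along dual paths whose edges all have the same label. The curvature condition guarantees that such a path is always available. We then direct these paths within an Eulerian orientation of $G^*$ and show that every cycle of $G$ is crossed twice by one of them.

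\paragraph{Convex vertices.}
For a cycle $C$ of $G$, let $D$ be the subgraph formed by $C$ and everything inside it. Call a vertex of $C$ \emph{convex} if it has degree $2$ in $D$, and \emph{reflex} if it has degree at least $4$ in $D$.

\begin{pp}
\label{pp:gb}
Every cycle has at least four more convex vertices than reflex vertices.
\end{pp}
\begin{proof}
Let $I$ be the set of vertices strictly inside $C$, and let $\mathcal F$ be the set of faces inside $C$. Euler's formula for the connected graph $D$ gives
\[
\sum_{v\in V(D)}(4-\deg_D v)+\sum_{f\in\mathcal F}(4-|f|)=4+|C|,
\]
and hence
\[
\sum_{v\in V(C)}(3-\deg_D v)=4+\sum_{f\in\mathcal F}(|f|-4)-\sum_{v\in I}(4-\deg v).
\]
Give each corner of a face $f\in\mathcal F$ the weight $1-4/|f|$. The weights are non-negative because $G$ is bipartite, and the corners of $f$ have total weight $|f|-4$. By~\eqref{eq:curv}, the corners at a vertex $v\in I$ have total weight at least $4-\deg v$. So the right-hand side is at least $4$. On the left, convex vertices contribute $1$, reflex vertices at most $-1$, and all others $0$.
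\end{proof}

\paragraph{Ears.}
Let $R$ be a set of bounded faces. An \emph{ear} in $R$ is a walk
\[
g,\,e_0,\,f_1,\,e_1,\,\dots,\,f_k,\,e_k,\,g'\qquad(k\ge1)
\]
in $G^*$ such that $f_1,\dots,f_k$ are distinct members of $R$, the faces $g$ and $g'$ are not in $R$, and $e_0,\dots,e_k$ are distinct edges with the same label. We allow $g=g'$. The ear \emph{covers} the faces $f_1,\dots,f_k$.

\begin{pp}
\label{pp:ear}
Every non-empty set $R$ of bounded faces has an ear.
\end{pp}
\begin{proof}
Let $O$ be the component of $G^*-R$ that contains the outer face, and let $R'$ be a component of $G^*-O$. Both $R'$ and $G^*-R'$ are connected. Therefore the edges between them form a cycle $C$ of $G$, whose interior consists of the faces in $R'$. Each edge of $C$ has a face of $O$ on its outer side, and so it has a face of $R$ on its inner side.

The convex vertices cut $C$ into arcs. By~\ref{pp:gb} there are more arcs than reflex vertices, so some arc $w_0w_1\dots w_k$ has no reflex vertex. Thus $w_0$ and $w_k$ are convex, and $w_1,\dots,w_{k-1}$ have degree $3$ in $D$. We name the edges and faces along this arc:
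\begin{itemize}
\item for $1\le i\le k$, let $b_i=w_{i-1}w_i$, and let $f_i\in R$ be the face on its inner side;
\item let $a_0$ and $a_k$ be the edges of $C$ at $w_0$ and $w_k$ that are not on the arc;
\item for $0<i<k$, let $a_i$ be the edge of $D$ at $w_i$ that is not on $C$.
\end{itemize}
In $G^*$, the edge $a_i$ joins $f_i$ to $f_{i+1}$ for $0<i<k$. The edges $a_0$, $b_i$ and $a_k$ join $O$ to $f_1$, $f_i$ and $f_k$, respectively. The edges $a_0,b_1,\dots,b_k,a_k$ are distinct, since $C$ has at least four convex vertices.

We build walks $W_0,W_1,\dots$ in $G^*$, each using only one label. The walk $W_i$ starts in $O$ along one of $a_0,b_1,\dots,b_i$ and ends with $a_i$. Let $W_0$ consist of $a_0$. Suppose that $i\le k$ and that $W_{i-1}$ has reached $f_i$ along $a_{i-1}$. If $b_i$ has the label of $a_{i-1}$, append $b_i$ and stop. Otherwise $a_{i-1}$ and $b_i$ have different labels, so $a_i$ agrees with one of them. If it agrees with $a_{i-1}$, let $W_i$ be $W_{i-1}$ followed by $a_i$. If it agrees with $b_i$, let $W_i$ be $b_i$ followed by $a_i$. If we reach $W_k$, we stop there.

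The final walk uses one label, leaves $O$ along one edge of $C$, and returns to $O$ along a different edge of $C$. All its intermediate nodes are in $R$. Shortening its intermediate part to a path gives an ear.
\end{proof}

\paragraph{Orienting the ears.}
Let $R_1$ be the set of all bounded faces. While $R_j$ is non-empty, take an ear $P_j$ in $R_j$ by~\ref{pp:ear}, and obtain $R_{j+1}$ by removing the faces that $P_j$ covers. Each bounded face is covered by exactly one ear. At that face, choose as a pair the two edges by which this ear passes through it. Lemma~\ref{lem:pairs} gives an Eulerian orientation of $G^*$ in which every $P_j$ is a directed trail.

\begin{pp}
\label{pp:acyclic}
The induced orientation of $G$ is acyclic.
\end{pp}
\begin{proof}
Let $C$ be a cycle of $G$, and let $P_j$ be the first ear that covers a face inside $C$. All faces inside $C$ belong to $R_j$, so both ends of $P_j$ are outside $C$. Hence $P_j$ enters the interior of $C$ through one edge and leaves it through another. These two edges have the same label, so by $(\ast)$ the cycle $C$ is not directed.
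\end{proof}

Together, \ref{pp:acyclic} and Lemma~\ref{lem:height} prove Theorem~\ref{thm:curv}.

\section{Recognition of Total-Threshold-Colorable Graphs}
\label{sec:hard}

A reduction to the Total-Threshold-Coloring Problem does not get to choose the labels, so each gadget must behave well under all its labelings. We build gadgets that force an almost exact distance under one labeling and allow that distance under every labeling. Throughout this section, colorings are real colorings, as permitted by Lemma~\ref{lem:real}.

\subsection{Ties, Strips and Bars}

A \emph{tie} of length $k\ge3$ between $u$ and $v$ is a path with $k$ edges whose internal vertices are new. If all its edges are near, it forces $|c(u)-c(v)|\le k$.

\begin{lemma}
\label{lem:tie}
For every labeling of a tie of length $k$, any two values $c(u)$ and $c(v)$ with $|c(u)-c(v)|\le k$ extend to a coloring of the tie.
\end{lemma}
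\begin{proof}
Assume $c(u)\le c(v)$. If no edge is far, interpolate linearly. If exactly one edge is far, go down in unit steps from $u$, and up in unit steps from $v$, until this edge is reached. Its ends then differ by at least $k-1>1$.

If at least two edges are far, use $c(u)$ before the first far edge and $c(v)$ after the last one. In between, start at $c(v)+2$, keep the value along near edges, and add $2$ along far edges.
\end{proof}

The \emph{strip} $S_m$ has vertices $v_0,\dots,v_m$ and all edges of the forms $v_iv_{i+1}$ and $v_iv_{i+2}$. It is outerplanar.

\begin{lemma}
\label{lem:strip}
Every strip is total-threshold-colorable. Some labeling of $S_{2k}$ forces $|c(v_{2k})-c(v_0)|>k$.
\end{lemma}
\begin{proof}
We color the vertices in order, keeping $0<|c(v_i)-c(v_{i-1})|<2$. The first edge gets difference $1$ if it is near and $3/2$ if it is far. For the general step, translate and reflect so that $c(v_i)=0$ and $c(v_{i-1})=-\delta$ with $0<\delta<2$. Then choose $c(v_{i+1})$ from the following table.
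\begin{center}
\begin{tabular}{l|cccc}
label of $v_iv_{i+1}$ & near & near & far & far\\
label of $v_{i-1}v_{i+1}$ & near & far & near & far\\
\hline
$c(v_{i+1})$ & \ $-\delta/2$\ & \ $1$\ & \ $-1-\delta/2$\ & \ $3/2$
\end{tabular}
\end{center}

For the second statement, make the edges $v_iv_{i+1}$ near and the edges $v_iv_{i+2}$ far. Two consecutive differences along $v_0v_1\dots v_{2k}$ have absolute value at most $1$ each, and their sum has absolute value greater than $1$. So they have the same sign. Hence $c$ is monotone along the path, and it changes by more than $1$ every two steps.
\end{proof}

\begin{lemma}
\label{lem:bar}
For each integer $L\ge3$ there is a plane graph $B_L$, with terminals $u$ and $v$ on a common face, such that
\begin{enumerate}
\item[(A)] for some labeling, every coloring has $L-1\le|c(u)-c(v)|\le L$;
\item[(B)] for every labeling, some coloring has $c(u)=0$ and $c(v)=L$.
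\end{enumerate}
\end{lemma}
\begin{proof}
Take the strip $S_{4L}$, and write $u=v_0$ and $x=v_{4L}$. For each labeling of the strip, consider the infimum of $|c(u)-c(x)|$ over its colorings. Let $K$ be the largest of these finitely many infima. By Lemma~\ref{lem:strip} we have $2L\le K<\infty$. Put $k=\lfloor K\rfloor-L+1$, so that $k>L$. Add a new vertex $v$, a tie of length $k$ between $x$ and $v$, and a tie of length $L$ between $v$ and $u$. Draw both ties in the outer face of the strip. This is $B_L$.

For (A), label the strip so that its infimum is $K$, and make both ties entirely near. Then $L\ge|c(u)-c(v)|\ge K-k\ge L-1$.

For (B), note that $K<L+k$. So every labeling of the strip has a coloring with $c(u)=0$ and $0\le c(x)<L+k$. Set $c(v)=L$. Then $|c(x)-c(v)|\le k$, and Lemma~\ref{lem:tie} colors both ties.
\end{proof}

We call $B_L$ a \emph{bar} of length $L$. Only the three fixed graphs $B_5$, $B_{10}$ and $B_{15}$ are needed.

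\subsection{Quantified Satisfiability}

It is $\Pi_2^p$-complete to decide the truth of $\Phi=\forall X\,\exists Y\,\psi$, where $\psi$ is a conjunction of clauses with three literals each~\cite{Stockmeyer,Wrathall}. Let $\psi$ have $m$ clauses, and let $X=\{x_1,\dots,x_s\}$ with $s\ge1$. We construct a graph $G_\Phi$.

\paragraph{The frame.}
Take the points $(i,j)$ with $0\le i\le 2s+|Y|$ and $0\le j\le4m+1$. Join horizontally consecutive points by bars of length $10$, and vertically consecutive points by bars of length $5$. Column $i$ consists of the cells between abscissas $i-1$ and $i$. Row $j$ consists of the cells between ordinates $j-1$ and $j$.

To \emph{link} column $i$ and row $j$ is to add a diagonal bar between $(i-1,j-1)$ and $(i,j)$. The link is \emph{positive} if this bar has length $15$, and \emph{negative} if it has length $5$.

\paragraph{Variables.}
For $a=1,\dots,s$, column $2a-1$ is a \emph{reference column}, and column $2a$ represents $x_a$. The remaining columns represent the variables in $Y$. Link row $1$ positively to every reference column. For each $a$, add a single edge between $(2a-2,0)$ and $(2a,0)$, drawn below the frame. This is the \emph{choice edge} of $x_a$.

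\paragraph{Clauses.}
Clause $b$ uses the four rows $4b-2,\dots,4b+1$. The first three correspond to its literals. Link each of them to the column of its variable, positively if the literal is unnegated and negatively otherwise. Link the fourth row negatively to column $1$. Finally, add a tie of length $15$ between $(0,4b-3)$ and $(0,4b+1)$, drawn to the left of the frame.

\medskip
Each cell has at most one diagonal, so $G_\Phi$ is planar. It has bounded degree and can be built in polynomial time. It is also $2$-degenerate: delete the internal vertices of all ties, then the vertices $v_{4L},\dots,v_1$ of each strip in this order, and only the path of choice edges and isolated points remain.

A labeling of $G_\Phi$ \emph{selects} the assignment of $X$ in which $x_a$ is true exactly when its choice edge is far. A labeling is \emph{tight} if every bar is labeled as in Lemma~\ref{lem:bar}(A) and every clause tie is entirely near.

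\begin{lemma}
\label{lem:sound}
If the assignment selected by a labeling extends to one that satisfies $\psi$, then the labeled graph has a coloring.
\end{lemma}
\begin{proof}
Fix such an extension. Give column $i$ the sign $\alpha_i=+1$ if it is a reference column or represents a true variable, and $\alpha_i=-1$ otherwise. Give row $j$ the sign $\beta_j=\alpha_i$ if it is linked positively to column $i$, and $\beta_j=-\alpha_i$ if it is linked negatively. This is consistent for row $1$, and every other row has exactly one link. Put
\[
c(i,j)=10(\alpha_1+\dots+\alpha_i)+5(\beta_1+\dots+\beta_j).
\]
The terminals of every bar differ by exactly its length, so Lemma~\ref{lem:bar}(B) extends $c$ to all bars. The ends of the choice edge of $x_a$ differ by $20$ if $x_a$ is true and by $0$ otherwise, as its label requires.

Among the four rows of a clause, the row of a true literal has sign $+1$ and the fourth row has sign $-1$. So the ends of the clause tie differ by at most $10$, and Lemma~\ref{lem:tie} applies.
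\end{proof}

\begin{lemma}
\label{lem:complete}
If a tight labeling has a coloring, then the assignment it selects extends to one that satisfies $\psi$.
\end{lemma}
\begin{proof}
Let $c$ be the coloring. Across a bar of length $L$, it changes by an amount within $1$ of $+L$ or of $-L$. The \emph{sign} of a horizontal or vertical bar is the sign of this change, read from left to right or from bottom to top.

Let the bottom, top, left and right bars of a cell have signs $\alpha,\alpha',\beta,\beta'$. Going around the cell gives
\[
|10(\alpha-\alpha')+5(\beta'-\beta)|\le4.
\]
The first summand is $0$ or $\pm20$, and the second is $0$ or $\pm10$, so both vanish. Thus all horizontal bars in column $i$ have a common sign $\alpha_i$, and all vertical bars in row $j$ have a common sign $\beta_j$.

If column $i$ and row $j$ are linked, then $|10\alpha_i+5\beta_j|$ is within $3$ of the length of the diagonal. Both numbers lie in $\{5,15\}$, so they are equal. Hence $\beta_j=\alpha_i$ for a positive link and $\beta_j=-\alpha_i$ for a negative one.

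Reflect $c$ so that $\beta_1=+1$. Then all reference columns have sign $+1$. Declare a variable true if its column has sign $+1$. If $\alpha_{2a}=+1$, the ends of the choice edge of $x_a$ differ by at least $18$, so the edge is far. If $\alpha_{2a}=-1$, they differ by the difference of two numbers in $[9,10]$, so the edge is near. Our assignment therefore extends the selected one.

If some clause were false, all four of its rows would have sign $-1$. The ends of its tie would then differ by at least $16$, whereas the tie allows at most $15$.
\end{proof}

If $\Phi$ is true, then $G_\Phi$ is total-threshold-colorable by Lemma~\ref{lem:sound}. Every assignment of $X$ is selected by some tight labeling, so Lemma~\ref{lem:complete} gives the converse. By Lemma~\ref{lem:real}, the Threshold-Coloring Problem is in NP and the Total-Threshold-Coloring Problem is in $\Pi_2^p$. Finally, let $X$ consist of one variable that does not occur in $\psi$, and fix a tight labeling. The labeled graph then has a coloring if and only if $\psi$ is satisfiable. We have proved the following.

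\begin{theorem}
\label{thm:hard}
The Total-Threshold-Coloring Problem is $\Pi_2^p$-complete and the Threshold-Coloring Problem is NP-complete. Both statements hold for $2$-degenerate planar graphs of bounded degree.
\end{theorem}

A $\Pi_2^p$-complete problem lies in neither NP nor coNP unless the polynomial hierarchy collapses.

\begin{corollary}
Unless the polynomial hierarchy collapses, neither being total-threshold-colorable nor failing to be so has certificates checkable in polynomial time, even for planar graphs.
\end{corollary}

\section{Conclusion and Open Problems}

We showed that the square grid is total-threshold-colorable, together with all bipartite plane graphs of non-positive curvature and all bipartite planar graphs with degrees at most three on one side. For planar graphs in general, we showed that deciding the property is $\Pi_2^p$-complete. Our methods do not address the question in~\cite{ACFKKP} about the smallest girth that guarantees total-threshold-colorability, since the positive results need bipartiteness. They also leave the following questions open.

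\begin{enumerate}
\item Is every bipartite plane graph in which each $4$-cycle bounds a face total-threshold-colorable? A positive answer would cover $D(3,4,6,4)$, the remaining one of the three grids asked about in~\cite{Happy}.

\item Does Theorem~\ref{thm:curv} hold for triangle-free graphs in place of bipartite ones?

\item Our bars contain triangles. What is the complexity of the Total-Threshold-Coloring Problem for bipartite planar graphs?

\item The $k\times k$ grid needs a range of $\Omega(k)$ for some labelings~\cite{Happy}, and Lemma~\ref{lem:square} uses $O(k^3)$. What is the correct order?
\end{enumerate}

\end{document}
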